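\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gumbel fluctuations for the cover time of the\\ symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time taken by the particles of a stationary symmetric exclusion process to visit every site of a finite vertex-transitive graph. At densities bounded away from $0$ and $1$, this cover time is shown to have Gumbel fluctuations along every sequence of such graphs. No assumption is made on degree, diameter or growth, in contrast with the case of one random walk.

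We also describe the last sites to be visited. Unless the graph behaves one-dimensionally at a logarithmic scale, they are close in total variation to an independent sample. On the cycle they form clusters, and the extremal index equals the density.

The proofs use the fact that stirring preserves stability of polynomials. From it we derive three estimates for the probability that a set stays empty, all of which remain accurate when this probability is very small.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite, connected, simple, vertex-transitive graph with $N$ vertices and degree $d$, and fix a vertex $o$. In the symmetric exclusion process on $G$, each particle tries at rate one to move to a uniformly chosen neighbor, and the attempt fails if that neighbor is taken. This is the standard model of diffusion with hard-core repulsion; see \cite[Ch.~VIII]{Lig85}.

In precise terms, the state at time $t$ is the set $\eta_t\subset V$ of occupied sites, and the generator is
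\[
\sL f(\eta)=\frac1d\sum_{\{x,y\}\in E}\big[f(\eta^{xy})-f(\eta)\big],
\]
where $\eta^{xy}$ is $\eta$ with the contents of $x$ and $y$ exchanged. The product measure $\nu_\rho$ of density $\rho$ is reversible, as is the uniform measure on sets of a given size. We are interested in the \emph{uncovered set} and the \emph{cover time},
\[
\sU_t=V\setminus\bigcup_{s\le t}\eta_s,\qquad \tau=\inf\{t:\sU_t=\emptyset\}.
\]

\subsection{Main problem and context}

With a single particle, $\tau$ is the cover time of a random walk. Belius \cite{Bel} proved that it has Gumbel fluctuations on tori of dimension at least three, and \cite{GHZ} extends this to finite-range walks. Berestycki, Hermon and Teyssier \cite{BHT} settled the question for vertex-transitive graphs of bounded degree: the cover time, normalized by the maximal mean hitting time, has a standard Gumbel limit if and only if
\begin{equation}\label{eq:BHT}
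\mathrm{Diam}(G)^2\log N=o(N).
\end{equation}
This condition rules out cycles and two-dimensional tori. In the physics literature, the Gumbel law is predicted to be universal for a wide class of random searches \cite{CBV}.

Covering by many \emph{independent} walkers is studied in \cite{AAKKLT,RSS,KL}. For the exclusion process, known results concern the occupation of a single region. Arratia \cite{Arr85} obtained large deviation bounds at one site by comparison with independent walks. Exponential waiting times for rare patterns appear in \cite{FGL}, and quasi-stationary measures in \cite{AD}. We know of no limit law for $\tau$ at positive density, even on tori.

The problem treated here is to determine the fluctuations of $\tau$ at positive density on an arbitrary vertex-transitive graph, and in particular to decide whether a condition like \eqref{eq:BHT} is needed. The difficulty is that, at the relevant times, a given site is uncovered with probability about $1/N$. This is a large deviation of an interacting system, and comparison with independent walks determines only the order of its logarithm. A limit law requires ratios of such probabilities up to a factor $1+o(1)$.

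\subsection{Discussion of results}

Theorem \ref{main} shows that no geometric condition is needed: $\tau$ has Gumbel fluctuations along every sequence of vertex-transitive graphs. The centering is of order between $\log N$ and $\log^2N$, and the fluctuations are smaller than it by a factor of order $\log N$.

The geometry does affect the arrangement of the last uncovered sites. Theorem \ref{uncovered} shows that they are asymptotically independent and uniform whenever a random walk visits many more than $\log N$ sites in time $\log^2N$. This includes two-dimensional tori and all sequences with growing degree. Proposition \ref{tori} specializes the results to tori and shows that clusters do form on the cycle.

\subsection{Proof technique}

In the stirring construction, a set $A$ is uncovered exactly when none of the labels that visit it carries a particle. The number $R_A(t)$ of these labels is distributed as a sum of independent Bernoulli variables, by the theory of Borcea, Br\"and\'en and Liggett \cite{BBL}. Representations of this kind were used for limit theorems in \cite{Lig09,Van}. Conroy and Sethuraman \cite{CS} combined them with the rewriting of an extreme value as the vanishing of a count, to find the limit law of the right-most particle on $\Z$.

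We need the generating function of $R_A(t)$ itself, since its mean diverges. Put $h_A(t)=-\log\P(A\subset\sU_t)$ under $\nu_\rho$. We prove three estimates.
\begin{enumerate}
\item The second derivative of $h_A$ in time is small (Theorem \ref{regular}).
\item Enlarging $A$ increases $h_A$ by at least a constant times the increase of $\E R_A(t)$ (Theorem \ref{nested}).
\item The function $h_A$ is nearly additive over distant sets (Theorem \ref{distant}).
\end{enumerate}
The first and third are obtained at very small density and carried to density $\rho$ by analyticity, in the spirit of Barvinok's interpolation method \cite{Bar}. The second follows by contracting two stable polynomials, as in \cite{LS}. We then apply the method of moments to $|\sU_t|$, as is done in \cite{BHT} for one walk. The formula for the effect of clusters is that of the Poisson clumping heuristic \cite{Ald}.

\subsection*{Notation}

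Limits are taken as $N\to\infty$ along a sequence of graphs. Unless stated otherwise, $\P$ refers to the process started from $\nu_\rho$. We write $P_x$ and $E_x$ for the rate-one simple random walk from $x$, and $H_A$ for its hitting time of $A$. The positive constants $c$ and $C$, and those implicit in $\asymp$, depend only on the number $\rho_0$ below. Finally, $(n)_j=n(n-1)\cdots(n-j+1)$.

\subsection*{Contents}

Section \ref{sec:results} states the results, and Section \ref{sec:props} gathers the properties of the process that we use. Section \ref{sec:proofs} deduces the results from the three estimates, which are proved in Sections \ref{sec:regular} and \ref{sec:corr}. The Appendix contains a fact from complex analysis and the random walk bounds.

\section{Main results}\label{sec:results}

Throughout, the graphs are finite, connected, simple and vertex-transitive, and the initial law is as follows.

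\begin{condition}\label{ic}
The density $\rho=\rho_N$ lies in $[\rho_0,1-\rho_0]$ for a fixed $\rho_0>0$. The initial configuration either has law $\nu_\rho$, or is uniform among sets of size $\rho N$, assumed in that case to be an integer.
\end{condition}

For both initial laws, the normalization is defined using $\nu_\rho$. Let
\[
h(t)=-\log\P(o\in\sU_t),\qquad r(t)=\sum_{x\in V}P_x(H_o\le t).
\]
By \eqref{eq:hit}, $r(t)$ is also the expected number of sites visited by one walk up to time $t$. The function $h$ is smooth and increases strictly from $-\log(1-\rho)$ to $-N\log(1-\rho)$. For large $N$, define $t_N$ and $\lambda_N$ by
\[
h(t_N)=\log N,\qquad \lambda_N=h'(t_N).
\]
Let $\sB=\{y:E_y[e^{-H_o/t_N}]\ge1/2\}$. Let $Y_N$ have the law of $|\sU_{t_N}\cap\sB|$ given $o\in\sU_{t_N}$, and set $\theta_N=\E[1/Y_N]$.

\begin{theorem}\label{main}
Under Condition \ref{ic}, for every $s\in\mathbb R$,
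\[
\lim_{N\to\infty}\mathrm{Prob}\big(\lambda_N(\tau-t_N)-\log\theta_N\le s\big)=\exp(-e^{-s}).
\]
Moreover, for large $N$,
\begin{equation}\label{eq:scales}
r(t_N)\asymp\lambda_Nt_N\asymp\log N,\qquad c\log N\le t_N\le C\log^2N,\qquad c\le\theta_N\le1.
\end{equation}
\end{theorem}

The next result describes the uncovered set when clusters are absent.

\begin{theorem}\label{uncovered}
Assume Condition \ref{ic} and
\begin{equation}\label{eq:not1d}
r(\log^2N)/\log N\to\infty.
\end{equation}
Then $\theta_N\to1$. For each $s\in\mathbb R$, consider a set that contains each vertex independently with probability $e^{-s}/N$. Its total variation distance from $\sU_{t_N+s/\lambda_N}$ tends to $0$.
\end{theorem}

\begin{remark}\label{degree}
The ratio in \eqref{eq:not1d} is always bounded below, and \eqref{eq:not1d} holds whenever $d\to\infty$. Both facts are checked after Lemma \ref{packing}.
\end{remark}

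\begin{remark}
We do not treat densities tending to $0$. The case of one particle shows that some restriction on the graph must then appear. We also do not prove that \eqref{eq:not1d} is necessary for $\theta_N\to1$, although part (c) below shows that it cannot be omitted.
\end{remark}

\begin{prop}\label{tori}
Let $G=(\Z/n\Z)^D$, with $D$ and $\rho$ fixed.
\begin{enumerate}
\item[(a)] If $D\ge3$, then $\theta_N\to1$, $\lambda_N\to\Lambda$ and $t_N/\log N\to1/\Lambda$. Here $\Lambda\in(0,\infty)$ is the exponential rate of decay of $\P(0\in\sU_t)$ for the process on $\Z^D$.
\item[(b)] If $D=2$, then $\theta_N\to1$, $t_N\asymp\log N\log\log N$ and $1/\lambda_N\asymp\log\log N$.
\item[(c)] If $D=1$, then $\theta_N\to\rho$, $t_N\asymp\log^2N$ and $1/\lambda_N\asymp\log N$.
\end{enumerate}
\end{prop}

\section{Properties of the symmetric exclusion process}\label{sec:props}

\subsection{Stirring and clouds}

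Place the label $x$ at each vertex $x$. Give each edge an independent Poisson clock of rate $1/d$, and exchange the labels at its endpoints when it rings. The position $\xi_x(t)$ of label $x$ is a rate-one random walk, and $\eta_t=\{\xi_x(t):x\in\eta_0\}$.

For nonempty $A\subset V$, let $R_A(t)$ be the number of labels that visit $A$ during $[0,t]$. Then
\[
F_A(\rho,t):=\P(A\subset\sU_t)=\E(1-\rho)^{R_A(t)},\qquad r_A(t):=\E R_A(t)=\sum_xP_x(H_A\le t).
\]
We write $h_A=-\log F_A$, so that $h=h_{\{o\}}$ and $r=r_{\{o\}}$. The function $r_A(t)$ is nondecreasing and subadditive, both in $t$ and in $A$. Also $r(t)\le1+t$, because labels arrive at $o$ at rate one.

The positions at time $t$ of the labels counted by $R_A(t)$ form the \emph{cloud} $\sC^A_t$. It starts from $A$, and a ring of $\{x,y\}$ changes $\sC$ to $A\cup\sC^{xy}$. We have $\sC^{A\cup A'}_t=\sC^A_t\cup\sC^{A'}_t$. Tracing a label backward gives $\P(u\in\sC^A_t)=P_u(H_A\le t)$.

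\subsection{Stable polynomials}

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We use the following facts; see \cite{Wag}.
\begin{enumerate}
\item[(S1)] Products of stable polynomials are stable. The following operations turn a stable polynomial into a stable one or into zero: identifying variables, differentiating, multiplying a variable by a positive number, giving a variable a real value, and taking limits at bounded degree.
\item[(S2)] Let $\Phi$ be a stable polynomial with complex coefficients, of degree at most one in each variable. Any convex combination of $\Phi$ and of $\Phi$ with two variables interchanged is stable \cite[Theorem 4.20]{BBL}.
\item[(S3)] If $\alpha_0+\alpha_1z+\alpha_2v+\alpha_3zv$ is stable and has real coefficients, then $\alpha_1\alpha_2\ge\alpha_0\alpha_3$.
\item[(S4)] Let $P(w)+zQ(w)$ be stable with real coefficients and $\deg Q=\deg P-1$. Then $\mathrm{Im}(Q/P)\le0$ in the upper half-plane. Hence $Q/P=\sum_ic_i/(w-w_i)$, where $c_i\ge0$ and the $w_i$ are real zeros of $P$.
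\end{enumerate}

For $W:V\to[0,\infty)$ and $S\subset V$, put
\begin{equation}\label{eq:fW}
f^W_t(S)=\E\prod_{x\in S}\omega_x,\qquad \omega_x=\exp\Big(-\int_0^tW(\xi_x(s))\,ds\Big)\in(0,1].
\end{equation}
By the Feynman--Kac formula, $f^W_t=e^{t(\sL-W)}1$, where $W$ acts as multiplication by $\sum_{x\in S}W(x)$. For $t>0$, $W=\kappa1_A$ and $\kappa\to\infty$, the weight $\omega_x$ tends almost surely to the indicator that label $x$ avoids $A$ during $[0,t]$.

\begin{lemma}\label{stable}
The polynomial $\Phi^W_t(w,z)=\sum_Sf^W_t(S)\,w^{N-|S|}\prod_{x\in S}z_x$ is stable.
\end{lemma}

\begin{proof}
At $t=0$ it equals $\prod_x(w+z_x)$. Killing multiplies each $z_x$ by a positive number. Stirring along one edge acts as in (S2), for each fixed $w$ in the upper half-plane. The claim follows from the Trotter product formula and (S1).
\end{proof}

\begin{lemma}\label{product}
There are $p_i=p_i(A,t)\in[0,1]$ with $\sum_ip_i=r_A(t)$ and $F_A(\rho,t)=\prod_{i=1}^N(1-\rho p_i)$. Consequently,
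\begin{equation}\label{eq:series}
h_A(t)=\sum_{m\ge1}\frac{\rho^m}{m}\sum_ip_i^m,\qquad \rho\,r_A(t)\le h_A(t)\le r_A(t)\log\frac1{1-\rho}.
\end{equation}
\end{lemma}

\begin{proof}
The case $t=0$ is clear, so let $t>0$. With all $z_x$ equal to $z$, the polynomial $\Phi^W_t$ is stable, homogeneous and monic in $w$, and has nonnegative coefficients. It therefore equals $\prod_i(w+q_iz)$ with $q_i\ge0$. Taking $w=1-\rho$, $z=\rho$ and $p_i=1-q_i$ gives
\[
\prod_i(1-\rho p_i)=\E\prod_x\big(1-\rho(1-\omega_x)\big).
\]
The right side is positive for $\rho<0$, so $p_i\ge0$. Now take $W=\kappa1_A$ and let $\kappa\to\infty$. The value of $\sum_ip_i$ is the coefficient of $-\rho$. The bounds follow from $\rho p\le-\log(1-\rho p)\le-p\log(1-\rho)$.
\end{proof}

\subsection{Reversibility}

Let $\sH$ be the restriction of the matrix $-\sL$ to configurations that avoid $A$. It is symmetric and nonnegative definite, and it preserves the number of particles. If $1_k$ is the indicator of the configurations of size $k$ avoiding $A$, then
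\[
F_A(\rho,t)=\sum_k\rho^k(1-\rho)^{N-k}\langle1_k,e^{-t\sH}1_k\rangle.
\]
This extends $F_A$ to an entire function of $(\rho,t)$. For $\rho\in[0,1]$, it is the Laplace transform of a sub-probability measure on $[0,\infty)$. Thus
\begin{equation}\label{eq:rev}
h_A\text{ is concave in }t,\qquad |F_A(\rho,\zeta)|\le1\quad\text{for }\rho\in[0,1],\ \mathrm{Re}\,\zeta\ge0.
\end{equation}

\section{Proofs of main theorems}\label{sec:proofs}

We use the Green function $g_t$, the metric $a_t$ and the function $\hat r(t)=t/g_t$ from the Appendix. Abbreviate
\[
g=g_{t_N},\qquad a=a_{t_N},\qquad \beta=\hat r(t_N)/g,\qquad I_N=[t_N/2,2t_N].
\]
By \eqref{eq:hit}, $\sB=\{y:a(o,y)\le g/2\}$. Fix $s\in\mathbb R$ and put $t^*=t_N+s/\lambda_N$. In Steps 1--4 the initial law is $\nu_\rho$.

\medskip
{\bf Step 1.} We identify the scales and the mean of $|\sU_{t^*}|$. By \eqref{eq:series} and Lemma \ref{basic}, $r(t_N)\asymp\hat r(t_N)\asymp\log N$. Hence $t_N\ge r(t_N)-1\ge c\log N$. Lemma \ref{packing} with $\delta=0$ gives $t_N\le24\hat r(t_N)^2\le C\log^2N$.

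Concavity gives $\lambda_N\le h(t_N)/t_N$. By \eqref{eq:series} and Lemma \ref{growth}(a), there is $K=K(\rho_0)$ such that $h(Kt_N)\ge2h(t_N)$ for large $N$. Concavity then gives $\lambda_N\ge h(t_N)/(Kt_N)$. So $\lambda_Nt_N\asymp\log N$, and $t^*\in I_N$ for large $N$.

For each fixed $j$, Theorem \ref{regular} now yields
\begin{equation}\label{eq:second}
|h_A''(t)|\le\lambda_N^2/L_N^2\qquad\text{for }t\in I_N,\ |A|\le j,
\end{equation}
where $L_N=(\log N)^{1/3}$ and $N$ is large. In particular $h(t^*)=\log N+s+o(1)$, that is,
\begin{equation}\label{eq:mean}
Ne^{-h(t^*)}\to e^{-s}.
\end{equation}

{\bf Step 2.} We study the cluster of an uncovered site. Apply Theorem \ref{nested}, and Lemma \ref{growth}(b) at time $2t_N$. Since $a_{2t_N}\ge a$, $g_{2t_N}\le2g$ and $r(t)\ge r(t_N)/2$ on $I_N$, there is $c_1=c_1(\rho_0)>0$ such that
\begin{equation}\label{eq:gain}
\Delta_A(t):=h_A(t)-h(t)\ge c_1\beta\max_{y\in A}a(o,y)\qquad\text{for }A\ni o,\ t\in I_N.
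\end{equation}
Set $m_0=1$, and for $j\ge1$ let
\[
m_j(t)=\sum_{y_1,\dots,y_j}\exp\big(-\Delta_{\{o,y_1,\dots,y_j\}}(t)\big),
\]
the sum being over distinct points of $\sB\setminus\{o\}$. Then $m_j(t_N)=\E(Y_N-1)_j$.

At most $96u$ points $y\in\sB\setminus\{o\}$ satisfy $\beta a(o,y)\le u$. Indeed, there are none if $u<\beta/3$, and otherwise Lemma \ref{packing} bounds their number by $24(u+\beta)$. Write $e^{-c_1v}=\int_v^\infty c_1e^{-c_1u}du$. For $t\in I_N$, the terms of $m_j(t)$ with $\beta\max_ia(o,y_i)\ge K$ then sum to at most
\begin{equation}\label{eq:tail}
\int_K^\infty c_1e^{-c_1u}(96u)^j\,du.
\end{equation}
Taking $K=0$ gives
\begin{equation}\label{eq:mbound}
m_j(t)\le(96/c_1)^jj!.
\end{equation}
By Jensen's inequality, $\theta_N\ge1/(1+m_1(t_N))\ge c$. This completes \eqref{eq:scales}.

We next show that
\begin{equation}\label{eq:stationary}
m_j(t^*)-m_j(t_N)\to0.
\end{equation}
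Let $o\in A$ and $|A|\le j+1$. The points $t_N\pm L_N/\lambda_N$ lie in $I_N$. By \eqref{eq:second} and Taylor's formula,
\[
0\le\Delta_A(t_N\pm L_N/\lambda_N)\le\Delta_A(t_N)\pm L_N\Delta_A'(t_N)/\lambda_N+1.
\]
Hence $|\Delta_A'(t_N)|\le\lambda_N(\Delta_A(t_N)+1)/L_N$, and so
\[
|\Delta_A(t^*)-\Delta_A(t_N)|\le|s|\,(\Delta_A(t_N)+1)/L_N+s^2/L_N^2.
\]
It follows that $e^{-\Delta_A(t^*)}-e^{-\Delta_A(t_N)}\to0$ uniformly in $A$. At most $(96K)^j$ terms of $m_j$ are not covered by \eqref{eq:tail}. Letting $N\to\infty$ and then $K\to\infty$ proves \eqref{eq:stationary}.

\medskip
{\bf Step 3.} We separate distant sites. With $\eps_t$ as in \eqref{eq:eps}, say that $x$ and $y$ are \emph{close} if
\[
a(x,y)\le g/2\qquad\text{or}\qquad\eps_{2t_N}(x,y)>e^{-\sqrt{\log N}}.
\]
This relation is reflexive, symmetric and invariant under automorphisms. By \eqref{eq:epssum} and Lemma \ref{basic}(c), each vertex is close to at most $M_N:=e^{2\sqrt{\log N}}$ vertices when $N$ is large. Below, ``connected'' and ``component'' refer to this relation.

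Let $A$ have at most $j$ points and components $A_1,\dots,A_l$. Apply Theorem \ref{distant} a total of $l-1$ times, with $M=\lceil(\log\log N)^2\rceil$ and $\bar r=O(j\log N)$. This gives, uniformly in $A$,
\begin{equation}\label{eq:factor}
\P(A\subset\sU_{t^*})=(1+o(1))\prod_i\P(A_i\subset\sU_{t^*}).
\end{equation}

There are at most $M_N^{j^2}=N^{o(1)}$ connected tuples $(o,y_1,\dots,y_j)$. If such a tuple is not contained in $\sB$, then \eqref{eq:gain} gives $\Delta\ge c_1\beta g/2\ge c\log N$. On the other hand, every such tuple contained in $\sB$ is connected. Therefore, summing over connected tuples with distinct entries,
\begin{equation}\label{eq:connected}
\sum_{(o,y_1,\dots,y_j)}\P\big(y_1,\dots,y_j\in\sU_{t^*}\mid o\in\sU_{t^*}\big)=m_j(t^*)+o(1).
\end{equation}

{\bf Step 4.} We compute the moments of $Z=|\sU_{t^*}|$. The factorial moment $\E(Z)_j$ is the sum of $\P(x_1,\dots,x_j\in\sU_{t^*})$ over tuples of distinct points. Group the tuples by the partition $\pi$ of $\{1,\dots,j\}$ into components, and use \eqref{eq:factor}.

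In the resulting sum of products, we may drop the requirement that different blocks contain no close pair. To see this, apply a uniformly random automorphism to one block. Its weight is unchanged, and it has a point close to another block with probability at most $j^2M_N/N$. By transitivity, \eqref{eq:mean}, \eqref{eq:mbound}, \eqref{eq:stationary} and \eqref{eq:connected},
\begin{equation}\label{eq:moments}
\E(Z)_j=\sum_\pi\prod_{b\in\pi}\Big(e^{-s}\,\E(Y_N-1)_{|b|-1}\Big)+o(1).
\end{equation}

By \eqref{eq:mbound}, every subsequence has a further subsequence along which $Y_N$ converges, in law and with all moments, to a variable $Y$ having a finite exponential moment. Along it, \eqref{eq:moments} converges to the $j$th factorial moment of the compound Poisson law with generating function
\[
u\mapsto\exp\Big(e^{-s}\,\E\Big[\frac{u^Y-1}{Y}\Big]\Big).
\]
This law has an exponential moment, so it is determined by its moments and $Z$ converges to it. Setting $u=0$, we find
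\[
\P(\tau\le t^*)=\P(Z=0)\to\exp(-e^{-s}\,\E[1/Y]).
\]
The subsequence does not depend on $s$, and $\theta_N\to\E[1/Y]>0$ along it. This proves Theorem \ref{main} for the initial law $\nu_\rho$.

\medskip
{\bf Step 5.} We pass to a fixed number of particles. Give the vertices independent uniform marks in $[0,1]$. Let $\eta^\pm$ consist of the vertices with mark at most $\rho_\pm=\rho\pm N^{-1/3}$. The set of vertices with mark at most $\rho$ lies between $\eta^-$ and $\eta^+$. With probability tending to one, so does the set carrying the $\rho N$ smallest marks.

Run all four processes with the same clocks. By Lemma \ref{product}, $|\partial_\rho h(t^*)|\le Cr(t^*)$ on $[\rho_-,\rho_+]$. So the expected number of sites that are uncovered from $\eta^-$ but covered from $\eta^+$ is
\[
N\big(F_{\{o\}}(\rho_-,t^*)-F_{\{o\}}(\rho_+,t^*)\big)=O(N^{-1/3}\log N).
\]
The two initial laws of Condition \ref{ic} thus give the same set $\sU_{t^*}$ with probability tending to one. Theorem \ref{main} follows. \hfill$\square$

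\begin{proof}[Proof of Theorem \ref{uncovered}]
By Step 5, it is enough to consider $\nu_\rho$. Subadditivity of $r$ and \eqref{eq:not1d} force $t_N=o(\log^2N)$, so $\beta=\hat r(t_N)^2/t_N\to\infty$. Every term of $m_j$ with $j\ge1$ is covered by \eqref{eq:tail} with $K=\beta/3$. Hence $m_j\to0$ uniformly on $I_N$, and $\theta_N\to1$.

Call a set \emph{scattered} if no two of its points are joined by a chain of at most $\log\log N$ close pairs. For fixed $j$, a proportion $1-o(1)$ of the sets of size $j$ are scattered. Let $A$ be one of them, fix $l$, and consider
\[
\E\big[(|\sU_{t^*}\setminus A|)_l\,\big|\,A\subset\sU_{t^*}\big]=\sum_{x_1,\dots,x_l}\frac{\P(A\cup\{x_1,\dots,x_l\}\subset\sU_{t^*})}{\P(A\subset\sU_{t^*})},
\]
where the $x_i$ are distinct points outside $A$. For large $N$, no component of $A\cup\{x_1,\dots,x_l\}$ contains two points of $A$. Factor the numerator and the denominator by \eqref{eq:factor}. By \eqref{eq:connected}, each component with at least two points contributes a factor $o(1)$ after summation, while the other factors stay bounded. The tuples whose components are all singletons contribute $e^{-ls}+o(1)$.

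These estimates are uniform in $A$. So, given $A\subset\sU_{t^*}$, the variable $|\sU_{t^*}\setminus A|$ converges to the Poisson law of mean $e^{-s}$, uniformly in $A$. Therefore
\[
\P(\sU_{t^*}=A)=(1+o(1))(e^{-s}/N)^j\exp(-e^{-s}).
\]
The independent sample satisfies the same formula. It is scattered with probability tending to one, and its size is tight. The total variation distance therefore tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tori}]
For $2\le t\le n$, the local central limit theorem shows that $g_t$ is of order $\sqrt t$, $\log t$ or $1$, according as $D=1$, $D=2$ or $D\ge3$. Since $t_N\asymp g\log N$ and $\lambda_N\asymp1/g$, the stated orders follow. Theorem \ref{uncovered} gives $\theta_N\to1$ for $D\ge2$.

For a cloud to reach distance $n/3$ from its source, one of its labels must make $n/3$ jumps. For a source of fixed size, this happens before time $2t_N$ with probability at most $e^{-c'n}$, for some $c'>0$. Moreover $e^{-h}\ge N^{-2}$ on $I_N$ by concavity. So $h$ differs by $o(1)$ on $I_N$ from its counterpart on $\Z^D$. That function is concave, being a limit of concave functions, and hence has an asymptotic slope $\Lambda$. For $D\ge3$ we get $h(ut_N)/t_N\to u\Lambda$ for $u\in[1/2,2]$, with $\Lambda>0$ because $t_N\asymp\log N$. Concavity gives $\lambda_N\to\Lambda$, which proves (a).

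Let $D=1$, and let $A\ni0$ be a fixed finite set of integers with convex hull $J$. The parts of $\sC^A$ inside and outside $J$ are independent. The first is all of $J$ at time $t_N$ with probability tending to one. The size of the second can be coupled with $R_{\{0\}}(t_N)-1$, with failure probability at most $e^{-c'n}$. Hence
\[
\P(A\subset\sU_{t_N}\mid0\in\sU_{t_N})\to(1-\rho)^{|J|-1}.
\]
These are the inclusion probabilities of the interval $[-\Gamma_1,\Gamma_2]$, where the $\Gamma_i$ are independent and $\P(\Gamma_i\ge k)=(1-\rho)^k$.

Each fixed site belongs to $\sB$ for large $N$. The set $\{y\in\sB:\beta a(0,y)\le K\}$ is an interval around $0$ with at most $96K+1$ points. So \eqref{eq:tail} shows that $Y_N$ converges in law to $Y=1+\Gamma_1+\Gamma_2$. Since $\P(Y=k)=k\rho^2(1-\rho)^{k-1}$, we have $\E[1/Y]=\rho$.
\end{proof}

\section{Regularity in time}\label{sec:regular}

The results of this section and the next do not use transitivity.

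\begin{theorem}\label{regular}
Let $A$ be nonempty, $t>0$, $\rho\le1-\rho_0$ and $\ell=r_A(t)+1$. Then
\[
|h_A''(t)|\le\frac{C\ell(\log\ell)^2}{t^2}.
\]
\end{theorem}

\begin{proof}
We first bound $F=F_A$ when both variables are complex. Expand it in Chebyshev polynomials:
\[
F(\rho,\zeta)=\sum_{j=0}^Nc_j(\zeta)\,T_j(2\rho-1).
\]
The $c_j$ are entire. By \eqref{eq:rev}, $|c_j(\zeta)|\le2$ for $\mathrm{Re}\,\zeta\ge0$.

For real $\zeta\in[0,2t]$, Lemma \ref{product} and subadditivity give $|F(\rho,\zeta)|\le e^{2\ell|\rho|}$ for every complex $\rho$. On the ellipse $2\rho-1=\cosh(1+i\phi)$ we have $|\rho|\le3/2$. Cauchy's formula on this ellipse gives $|c_j(\zeta)|\le2e^{3\ell-j}$. Now apply Lemma \ref{two} in the disc $|\zeta-t|<t$. Since $\frac4\pi\arctan\frac12<\frac23$, we obtain
\[
|c_j(\zeta)|\le2\min\{1,e^{(3\ell-j)/3}\}\qquad\text{for }|\zeta-t|\le t/2.
\]

For $|\rho|\le1/4$,
\[
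|T_j(2\rho-1)|=|\cos(2j\arcsin\sqrt\rho)|\le e^{3j\sqrt{|\rho|}}.
\]
Summing over $j$ shows that $|F(\rho,\zeta)|\le C\ell$ when $|\rho|\le(20\ell)^{-2}$ and $|\zeta-t|\le t/2$. Because $F(0,\zeta)=1$, the Schwarz lemma gives $|F-1|\le1/2$ for $|\rho|\le c\ell^{-3}$. In this range,
\[
-\log F(\rho,\zeta)=\sum_{m\ge1}b_m(\zeta)\rho^m,
\]
where $b_m$ is analytic in $|\zeta-t|<t/2$ and bounded there by $(C\ell^3)^m$.

On the real diameter of this disc there is a much better bound. By \eqref{eq:series}, $b_m=m^{-1}\sum_ip_i^m$ there, and this lies in $[0,2\ell]$. A second use of Lemma \ref{two} gives
\[
|b_m'(t)|\le C\ell\,\frac{m\log\ell}{t},\qquad|b_m''(t)|\le C\ell\Big(\frac{m\log\ell}{t}\Big)^2.
\]
These bounds hold locally uniformly in $t$. For real times the series \eqref{eq:series} is valid for all $\rho<1$, so it may be differentiated twice term by term. Summing over $m$ proves the theorem.
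\end{proof}

\section{Bounds for the correlations}\label{sec:corr}

\subsection{Nested sets}

\begin{theorem}\label{nested}
For $\emptyset\ne A\subset A'$, $t>0$ and $\rho\in(0,1)$,
\[
h_{A'}(t)-h_A(t)\ge\rho(1-\rho)^2\big(r_{A'}(t)-r_A(t)\big).
\]
\end{theorem}

\begin{proof}
For a potential $W$, put $F^W=\nu_\rho(f^W_t)$, $u_s(x)=f^W_s(\{x\})$ and $r^W=\sum_x(1-u_t(x))$. It suffices to show that, for every $y$,
\begin{equation}\label{eq:derivative}
-\frac{\partial\log F^W}{\partial W(y)}\ge\rho(1-\rho)^2\,\frac{\partial r^W}{\partial W(y)}.
\end{equation}
Indeed, we can then integrate along the segment from $\kappa1_A$ to $\kappa1_{A'}$ and let $\kappa\to\infty$.

For $s\in(0,t)$, write $f=f^W_s$ and $\tilde f=f^W_{t-s}$. For $S\subset V\setminus\{y\}$, let $S^0=S$ and $S^1=S\cup\{y\}$. For $i,j\in\{0,1\}$, define
\[
X_{ij}(w)=\sum_{S\subset V\setminus\{y\}}w^{N-1-|S|}f(S^i)\tilde f(S^j).
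\]
Let $w_0=(1-\rho)/\rho$ and $Z_{ij}=\rho^{N-1}X_{ij}(w_0)$. Reversibility gives
\[
F^W=\nu_\rho(f\tilde f)=\rho Z_{11}+(1-\rho)Z_{00}\le Z_{00},
\]
where the inequality holds because $f$ and $\tilde f$ are decreasing. By Duhamel's formula,
\[
-\frac{\partial F^W}{\partial W(y)}=\int_0^t\rho Z_{11}\,ds,\qquad \frac{\partial r^W}{\partial W(y)}=\int_0^tu_s(y)u_{t-s}(y)\,ds.
\]
So \eqref{eq:derivative} will follow from
\begin{equation}\label{eq:goal}
Z_{11}/Z_{00}\ge(1-\rho)^2u_s(y)u_{t-s}(y).
\end{equation}

Consider
\[
\Psi(v)=\sum_S\tilde f(S)\prod_{x\notin S}v_x=\Phi^W_{t-s}(1,1/v)\prod_xv_x.
\]
It is stable, because a stable polynomial with real coefficients also has no zero with all variables in the lower half-plane. In the product $\Phi^W_s(w,z)\Psi(v)$, for each $x\ne y$, identify $v_x$ with $z_x$ and extract the coefficient of $z_x$. This forces the two sets in the double sum to agree away from $y$. By Lemma \ref{stable} and (S1), the resulting polynomial
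\begin{equation}\label{eq:contraction}
wX_{01}(w)+z_yX_{11}(w)+v_y\,wX_{00}(w)+z_yv_yX_{10}(w)
\end{equation}
is stable. Setting $w=w_0$ and using (S3), we obtain
\begin{equation}\label{eq:TP}
Z_{11}Z_{00}\ge Z_{10}Z_{01}.
\end{equation}

Differentiating \eqref{eq:contraction} in $v_y$ shows that $wX_{00}(w)+z_yX_{10}(w)$ is stable. By (S4),
\[
\frac{X_{10}(w)}{X_{00}(w)}=\sum_ic_i\,\frac{w}{w-w_i},
\]
where $c_i\ge0$ and the $w_i$ are real zeros of $wX_{00}(w)$. Letting $w\to\infty$ gives $\sum_ic_i=u_s(y)$.

We claim that $w_i\in[-1,0]$. There are no positive zeros, since the coefficients are positive. By \eqref{eq:fW}, with two independent families of weights $\omega$ and $\tilde\omega$,
\[
X_{00}(w)=\E\prod_{x\ne y}(w+\omega_x\tilde\omega_x).
\]
For $w<-1$ every factor is negative, so $X_{00}(w)\ne0$. This proves the claim, and hence
\[
\frac{Z_{10}}{Z_{00}}\ge\frac{w_0}{w_0+1}\,u_s(y)=(1-\rho)u_s(y).
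\]
Exchanging $f$ and $\tilde f$ gives $Z_{01}/Z_{00}\ge(1-\rho)u_{t-s}(y)$. Together with \eqref{eq:TP}, these two bounds prove \eqref{eq:goal}.
\end{proof}

\subsection{Distant sets}

Summing over ordered pairs of neighbors, define
\begin{equation}\label{eq:eps}
\eps_t(x,y)=\frac{2t}{d}\sum_{u\sim v}P_u(H_x\le t)\,P_v(H_y\le t).
\end{equation}
This is symmetric in $x,y$ and nondecreasing in $t$. Both $\sum_uP_u(H_x\le t)$ and $\sum_yP_v(H_y\le t)$ are at most $1+t$, so
\begin{equation}\label{eq:epssum}
\sum_y\eps_t(x,y)\le2t(1+t)^2.
\end{equation}

\begin{theorem}\label{distant}
Let $A$ and $A'$ be disjoint and nonempty. Put $\eps=\sum_{x\in A,\,y\in A'}\eps_t(x,y)$ and $\bar r=r_A(t)+r_{A'}(t)$. For every integer $M\ge1$,
\[
|h_{A\cup A'}(t)-h_A(t)-h_{A'}(t)|\le C\sqrt\eps\,(4\bar r)^M+\frac{\bar r\rho^M}{1-\rho}.
\]
\end{theorem}

\begin{proof}
Build clouds $\sC$ and $\sC'$, with sources $A$ and $A'$, from two independent families of clocks. Let $\sigma$ be the first time at which either family rings on an edge that has one endpoint in each cloud. The clouds are disjoint before $\sigma$, and
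\[
\P(\sigma\le t)\le\frac2d\int_0^t\sum_{u\sim v}\P(u\in\sC_s)\,\P(v\in\sC'_s)\,ds\le\eps.
\]

Define a third family of clocks. An edge follows the first family while it meets $\sC_{s-}$, and the second family otherwise. The switching is predictable, so these are again independent Poisson clocks of rate $1/d$. The clouds they generate from $A$ and $A'$ agree with $\sC$ and $\sC'$ before $\sigma$. We have thus coupled $R=R_{A\cup A'}(t)$ with a sum $R'$ of independent copies of $R_A(t)$ and $R_{A'}(t)$, in such a way that $\P(R\ne R')\le\eps$.

By Lemma \ref{product}, each of $R$ and $R'$ is distributed as a sum of independent Bernoulli variables, with mean at most $\bar r$. Let $\rho$ be complex with $|\rho|\le1/(4\bar r)$. Then $\E|1-\rho|^{2R}\le e^{3|\rho|\bar r}\le e$, and likewise for $R'$. The Cauchy--Schwarz inequality gives
\[
\big|\E(1-\rho)^R-\E(1-\rho)^{R'}\big|\le C\sqrt\eps.
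\]
By \eqref{eq:series}, the logarithms of both expectations have modulus at most $1/2$. So they too differ by at most $C\sqrt\eps$.

Write $h_{A\cup A'}-h_A-h_{A'}=\sum_{m\ge1}\delta_m\rho^m$. Cauchy's estimate gives $|\delta_m|\le C\sqrt\eps(4\bar r)^m$, and \eqref{eq:series} gives $|\delta_m|\le\bar r$. For real $\rho\in(0,1)$, use the first bound when $m\le M$ and the second when $m>M$.
\end{proof}

\appendix
\section{Appendix}

The first lemma is a case of the classical two-constants theorem.

\begin{lemma}\label{two}
Let $b$ be analytic in $|\zeta-t|<R$, with $t$ real. Suppose $|b|\le M$ in this disc and $|b|\le M_0$ on its real diameter, where $0<M_0\le M$. Then
\[
|b(\zeta)|\le M_0(M/M_0)^{\frac4\pi\arctan(|\zeta-t|/R)},\qquad |b^{(i)}(t)|\le CM_0\Big(\frac{\log(eM/M_0)}{R}\Big)^i\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Take $t=0$ and $R=1$. In the upper half-disc, $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$ is harmonic. It equals $0$ on the diameter and $1$ on the arc, and it is at most $\frac4\pi\arctan|\zeta|$. The first bound follows because $\log|b|$ is subharmonic; the lower half-disc is treated in the same way. It gives $|b|\le eM_0$ on the circle of radius $1/(2\log(eM/M_0))$. Cauchy's estimate on that circle gives the second bound.
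\end{proof}

We turn to the random walk on a vertex-transitive graph. Let $p_s(x,y)$ be its transition kernel and $\Pi$ its jump matrix. Put
\[
g_t(x,y)=\int_0^\infty e^{-s/t}p_s(x,y)\,ds,\qquad g_t=g_t(o,o),\qquad a_t(x,y)=g_t-g_t(x,y),\qquad\hat r(t)=\frac t{g_t}.
\]
As a matrix, $g_t(\cdot,\cdot)=(t^{-1}+I-\Pi)^{-1}$. It is symmetric and its rows sum to $t$. By the strong Markov property,
\begin{equation}\label{eq:hit}
E_y[e^{-H_x/t}]=g_t(x,y)/g_t=1-a_t(x,y)/g_t.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The function $a_t$ is a metric, invariant under automorphisms and nondecreasing in $t$. If $t\ge1$ and $x\ne y$, then $a_t(x,y)\ge1/3$.
\item[(b)] The function $\hat r$ is nondecreasing, and $\hat r(Kt)\le K\hat r(t)$ for $K\ge1$. Also $r(t)/e\le\hat r(t)\le2r(t)$ and $\hat r(t)\le1+t$.
\item[(c)] At most $2\hat r(t)$ vertices satisfy $a_t(o,y)\le g_t/2$.
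\end{enumerate}
\end{lemma}

\begin{proof}
The strong Markov property gives $E_z[e^{-H_x/t}]\ge E_z[e^{-H_y/t}]\,E_y[e^{-H_x/t}]$. With \eqref{eq:hit}, this implies the triangle inequality. The rest of (a) follows from
\[
a_t(x,y)=\tfrac12\big\langle\delta_x-\delta_y,(t^{-1}+I-\Pi)^{-1}(\delta_x-\delta_y)\big\rangle,
\]
since $I-\Pi$ has spectrum in $[0,2]$.

Summing \eqref{eq:hit} over $y$ gives $\hat r(t)=\int_0^\infty e^{-u}r(ut)\,du$. Part (b) follows because $r$ and $g_t$ are nondecreasing, $r(ut)\le(1+u)r(t)$, and $r(t)\le1+t$. Part (c) follows from $\sum_yg_t(o,y)=t$.
\end{proof}

The next lemma uses a theorem of Mader \cite{Mad}. In a finite, connected, simple, vertex-transitive graph of degree $d$, at least $d$ edges leave every nonempty proper set of vertices.

\begin{lemma}\label{packing}
If $\hat r(t)<N/2$ and $0\le\delta\le g_t/2$, then
\[
|\{y:a_t(o,y)\le\delta\}|\le24(\delta+1)\,\hat r(t)/g_t.
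\]
\end{lemma}

\begin{proof}
Let $0\le u\le g_t/2$ and $S=\{y:a_t(o,y)\le u\}$. This is a proper subset of $V$ by Lemma \ref{basic}(c). Summing the equation $(t^{-1}+I-\Pi)g_t(o,\cdot)=\delta_o$ over $S$ gives
\[
\frac1d\sum_{x\in S,\ y\notin S,\ x\sim y}\big(a_t(o,y)-a_t(o,x)\big)\le1.
\]
The terms are positive and there are at least $d$ of them, so one is at most $1$. Hence some $y$ satisfies $u<a_t(o,y)\le u+1$.

If $\delta+1\ge g_t/12$, the lemma follows from Lemma \ref{basic}(c). Otherwise let
\[
J=\Big\lfloor\frac{g_t}{6(\delta+1)}\Big\rfloor\ge\frac{g_t}{12(\delta+1)}.
\]
For $0\le j<J$, choose $y_j$ with $3j(\delta+1)<a_t(o,y_j)\le3j(\delta+1)+1$. The balls of radius $\delta$ around the $y_j$ are disjoint, and they lie in the ball of radius $g_t/2$ around $o$. By transitivity they have equal size, which is therefore at most $2\hat r(t)/J$.
\end{proof}

We can now verify Remark \ref{degree}. Take $t=\log^2N$. The case $\delta=0$ gives $\hat r(t)\ge\sqrt{t/24}$. The resolvent equation at $o$ shows that $a_t(o,\cdot)$ has average at most $1$ over the neighbors of $o$. So at least $d/2$ neighbors satisfy $a_t(o,y)\le2$. If $g_t\ge4$, the case $\delta=2$ gives $\hat r(t)\ge\sqrt{dt}/12$. If $g_t<4$, then $\hat r(t)\ge t/4$.

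\begin{lemma}\label{growth}
Let $\gamma=1/576$, and suppose $\hat r(t)\ge2$.
\begin{enumerate}
\item[(a)] If $K\ge1$ and $K\hat r(t)<N/2$, then $\hat r(Kt)\ge K^\gamma\hat r(t)$.
\item[(b)] There is an absolute constant $c_0>0$ with the following property. If $\hat r(t)\le c_0N$, then for all $y\ne o$ and $s\le t$,
\[
r_{\{o,y\}}(s)-r(s)\ge c_0\,r(s)\,a_t(o,y)/g_t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $t\ge1$. The numbers $\mu(y)=g_t(o,y)/t$ form a probability distribution, with $\mu(y)\le1/\hat r(t)$. The semigroup property gives $t\,\partial_tg_t=t^{-1}\sum_yg_t(o,y)^2$. Hence
\[
\frac{t\,\hat r'(t)}{\hat r(t)}=\frac1{g_t}\sum_y\mu(y)\,a_t(o,y).
\]
Suppose $\hat r(t)<N/2$. If $g_t\ge96$, Lemma \ref{packing} shows that the ball of radius $g_t/96$ has $\mu$-mass at most $1/2$. The right side is then at least $1/192$. If $g_t<96$, we use $\mu(o)\le1/2$ and $a_t\ge1/3$ to see that it is at least $1/576$. By Lemma \ref{basic}(b), the same bound applies throughout $[t,Kt]$. Integrating proves (a).

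For (b), let $q(u)=P_y(H_o>u)$. By \eqref{eq:hit},
\[
Q(t):=\int_0^\infty e^{-u/t}q(u)\,du=a_t(o,y)\,\hat r(t).
\]
Choose $K$ with $K^\gamma=2e$, and take $c_0<1/(2K)$. By (a), the monotonicity of $a_t$ and that of $q$,
\[
2eQ(t)\le Q(Kt)\le\int_0^tq(u)\,du+Kt\,q(t)\le eQ(t)+Kt\,q(t).
\]
Thus $P_y(H_o>t)\ge K^{-1}a_t(o,y)/g_t$. The same bound holds for $P_o(H_y>t)$.

By transitivity, $r_{\{o,y\}}(s)-r(s)$ is both the expected number of labels that visit $y$ but not $o$ by time $s$, and the expected number that visit $o$ but not $y$. The expected number of labels entering $\{o,y\}$ by time $s$ is at least $r(s)$. So at one of the two points, the expected number of first entrances is at least $r(s)/2$. A label entering there avoids the other point for a further time $t$ with probability at least $K^{-1}a_t(o,y)/g_t$. This proves (b).
\end{proof}

\end{document}
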